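\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Sym}{{\mathfrak{S}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bi}{{\mathbf{i}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cF}{{\mathfrak{F}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\domi}{\trianglelefteq}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\unu}{{\boldsymbol{\nu}}}
\newcommand{\uvar}{{\underline{\varnothing}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
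\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical basic sets in type $B_n$ by wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twenty years ago, Geck and Jacon determined the canonical basic sets of the
Hecke algebras of type $B_n$ for all weight functions. In the main case, the
answer is a set of Uglov bipartitions, and the proof follows Lusztig's
$\ba$-function through the straightening rules for semi-infinite $q$-wedges.
Here, we give a short proof without wedges. We factorise the bar involution
of the relevant highest weight module into diagonal operators,
quasi-$R$-matrices of finite type $A$, and the involution of level one. Each
factor is triangular with respect to the $\ba$-function, because it can only
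move nodes downwards.
\end{abstract}

\maketitle

\section{Introduction: basic sets in type $B_n$} \label{sec:intro}

Let $n\geq 1$ and let $H_n$ be the Iwahori--Hecke algebra of type $B_n$ over
a field $k$. Its generators $T_0,\ldots,T_{n-1}$ satisfy the braid relations
and
\[ (T_0-Q)(T_0+1)=0,\qquad (T_i-q)(T_i+1)=0 \quad (1\leq i\leq n-1).\]
We suppose that $Q=\xi^b$ and $q=\xi^a$, with $\xi\in k^\times$ and
$a,b\in\N$. The pair $(a,b)$ defines a weight function $L$, and $H_n$ is a
specialisation of the generic algebra with parameters $u^b,u^a$. Let $e$ be
the least $i\geq 2$ with $1+q+\cdots+q^{i-1}=0$, or $\infty$ if there is none.

Write $\Pi_n^2$ for the set of bipartitions
$\ulambda=(\lambda^{(1)}\,|\,\lambda^{(2)})$ of $n$. Dipper--James--Murphy
\cite{DJM} attach to $\ulambda$ a Specht module $S^\ulambda$ and a quotient
$D^\ulambda$ which is simple or zero. We label these as in \cite{GJ}, so that
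$T_0$ acts as $Q$ and $T_i$ as $q$ on $S^{((n)|\varnothing)}$. The generic
Schur element of $\ulambda$ is a Laurent polynomial in $u$, and the degree of
its lowest term is denoted by $-\ba_\ulambda$. The field $k$ is {\em $L$-good}
if the coefficients of all these lowest terms are non-zero in $k$. The
following notion is due to Geck and Rouquier \cite{GeRo}.

\begin{defn} \label{defbs} A subset $\cB\subseteq\Pi_n^2$ is a {\em canonical
basic set} if there is a bijection $\cB\to\Irr(H_n)$, $\umu\mapsto M^\umu$,
such that
\[ [S^\umu:M^\umu]=1,\qquad\quad [S^\ulambda:M^\umu]\neq 0\ \Rightarrow\
\ulambda=\umu \mbox{ or } \ba_\ulambda>\ba_\umu.\]
\end{defn}

\begin{thm}[Geck--Jacon \cite{GJ}] \label{main} Let $k$ be $L$-good.
\begin{itemize}
\item[(A)] If $Q\neq -q^d$ whenever $|d|<n$, then the pairs of $e$-regular
partitions in $\Pi_n^2$ form a canonical basic set.
\item[(B)] If $q=1$ and $Q=-1$, then the truncated inductions $J(\nu)$ of the
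$e$-regular partitions $\nu$ of $n$ form a canonical basic set.
\item[(C)] If $q\neq 1$, $Q=-q^d$ for some $d\in\Z$, and $k$ has
characteristic $0$, then the Uglov bipartitions $\Phi_{e,n}^{(d+p_0e,0)}$ form
a canonical basic set. Here $p_0\in\Z$ is determined by
$d+p_0e<b/a<d+(p_0+1)e$.
\end{itemize}
\end{thm}

The main case is (C), and its proof in \cite{GJ} has three steps. First,
Ariki's theorem \cite{Ar} expresses the decomposition numbers through a
canonical basis in a Fock space. Second, Uglov's realisation of that space by
semi-infinite wedges \cite{Ug} provides a bar involution on all of it. Third,
an analysis of the straightening rules for wedges shows that this involution is
triangular for the $\ba$-function. The third step is outlined in \cite{GJ}; for
full accounts of the method, see \cite{Jac4} and \cite[Chap.~6]{GJbook}.

Other approaches have appeared since. Chlouveraki--Gordon--Griffeth \cite{CGG}
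obtain the existence of canonical basic sets from Cherednik algebras and the KZ
functor. Bowman \cite{Bo} treats arbitrary fields, by constructing graded
cellular bases from diagrammatic Cherednik algebras. Jacon \cite{Jac19} also
obtains basic sets in any characteristic, through a generalised
Dipper--James--Murphy conjecture. He works with an order of lexicographic type,
and takes the triangularity of Uglov's basis as an input.

The aim of this article is to replace the second and third steps by a short
argument. Treat $b/a$ as a real variable. The action on the Fock space changes
only when this variable crosses a {\em wall}, that is, a point of $d+e\Z$. Each
wall can be crossed by an $R$-matrix of type $A$. There are two to choose from,
which move nodes between the components in opposite directions, and we choose
the one which increases $\ba$. Near $+\infty$ and $-\infty$, the Fock space is
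a tensor product of two spaces of level one, and the bar involution of level
one leads from the first to the second. The round trip
\[ b/a\ \longrightarrow\ +\infty\ \longrightarrow\ -\infty\ \longrightarrow\
b/a\]
is then the bar involution, written as a product of triangular factors.

This is carried out in Section~\ref{secC}, where (C) is proved as
Theorem~\ref{caseC}. The argument rests on four standard results, stated in
Section~\ref{sec:fock}: the crystal basis of the Fock space, Ariki's theorem,
the ladder basis in level one, and the quasi-$R$-matrix of $U_v(\fsl_N)$. None
of them involves the $\ba$-function or an order on bipartitions. For
completeness, (A) and (B) are proved in Theorems~\ref{caseA} and~\ref{caseB}.

Several of the ideas come from earlier work. Expressing the affine Chevalley
generators through those of $U_v(\fsl_\infty)$ goes back to \cite{JMMO}, and
was applied to canonical bases by Ariki--Jacon--Lecouvey \cite{AJL}.
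Wall-crossing for the crystals of Fock spaces was studied by Losev \cite{Lo}
and Jacon--Lecouvey \cite{JL}. Building a bar involution from a
quasi-$R$-matrix is Lusztig's method \cite[27.3]{LuQ}. Ordered products of
$R$-matrices over walls occur in the work of Smirnov \cite{Sm} and
Okounkov--Smirnov \cite{OS}. What we add is the factorisation in
Proposition~\ref{triang}, arranged so that all factors are triangular for the
same $\ba$-function.

\section{Lusztig's $\ba$-function and the heights of nodes} \label{sec:afunc}

Suppose that $a>0$, and put $m=b/a$. A node of $\ulambda$ is a triple
$\gamma=(x,y,c)$ with $c\in\{1,2\}$ and $1\leq y\leq\lambda_x^{(c)}$. Its {\em
content} is $y-x$, and its {\em height} is
\[ \hgt(\gamma)=y-x+m \quad\mbox{if $c=1$},\qquad
\hgt(\gamma)=y-x\quad\mbox{if $c=2$}.\]
Fix an integer $r\geq n$. For $\ulambda$ of size at most $n$, let $Z_\ulambda$
be the multiset of the numbers
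\[ \lambda_x^{(1)}-x+m\quad(1\leq x\leq r+\lfloor m\rfloor),\qquad
\lambda_x^{(2)}-x\quad(1\leq x\leq r).\]
For a multiset $Z=\{z_1\geq z_2\geq\cdots\}$, put
$\sigma(Z)=\sum_{i<j}\min(z_i,z_j)=\sum_i(i-1)z_i$. We write $\uvar$ for the
empty bipartition.

\begin{prop}[Lusztig \protect{\cite[22.14]{Lu03}}] \label{aform} For
$\ulambda\in\Pi_n^2$, we have
$\ba_\ulambda=a\bigl(\sigma(Z_\ulambda)-\sigma(Z_\uvar)\bigr)$.
\end{prop}

Versions of the next lemma are in \cite[5.7.15]{GJbook} and \cite[\S 5]{CGG}.
We prove it by convexity.

\begin{lem} \label{lower} Let $\ulambda,\umu\in\Pi_n^2$. Suppose that some
bijection from the nodes of $\umu$ to the nodes of $\ulambda$ raises no height
and lowers at least one. Then $\ba_\ulambda>\ba_\umu$.
\end{lem}

\begin{proof} For any function $\phi$, telescoping along the rows gives
\[ \sum_{z\in Z_\ulambda}\phi(z)=\sum_{z\in Z_\uvar}\phi(z)+
\sum_{\gamma\in\ulambda}\bigl(\phi(\hgt\gamma)-\phi(\hgt\gamma-1)\bigr).\]
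Write $Z_\ulambda=\{z_1\geq z_2\geq\cdots\}$ and
$Z_\umu=\{z_1'\geq z_2'\geq\cdots\}$. If $\phi$ is convex, then
$\phi(h)-\phi(h-1)$ is non-decreasing in $h$, so
$\sum\phi(z_i)\leq\sum\phi(z_i')$. This is an equality for $\phi(z)=z$. It is
strict for $\phi(z)=z^2$, so $Z_\ulambda\neq Z_\umu$. For
$\phi(z)=\max(z-z_j',0)$, it gives
\[ \sum_{i\leq j}(z_i-z_j')\leq\sum_i\phi(z_i)\leq\sum_i\phi(z_i')=
\sum_{i\leq j}(z_i'-z_j').\]
Hence $\sum_{i>j}z_i\geq\sum_{i>j}z_i'$ for every $j\geq 1$, with strict
inequality for some $j$. Summing over $j$, we get
$\sigma(Z_\ulambda)>\sigma(Z_\umu)$.
\end{proof}

We denote by $\domi$ the dominance order on partitions of the same size.

\begin{cor} \label{dom} If $\lambda^{(1)}\domi\mu^{(1)}$,
$\lambda^{(2)}\domi\mu^{(2)}$ and $\ulambda\neq\umu$, then
$\ba_\ulambda>\ba_\umu$.
\end{cor}

\begin{proof} By \cite[I.1.16]{Mac}, we can pass from $\umu$ to $\ulambda$
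through bipartitions, at each step moving one node to a later row of the same
component. Such a move lowers the height of that node.
\end{proof}

\begin{rem} \label{good} Here we also allow $a=0$, in which case
$\ba_\ulambda=b\,|\lambda^{(2)}|$. The Schur element of
$((1^n)\,|\,\varnothing)$ is
$\prod_{i=0}^{n-1}(1+u^{b-ai})(1+u^{-a}+\cdots+u^{-ai})$. Its lowest
coefficient shows that an $L$-good field satisfies the following conditions.
\begin{itemize}
\item[(i)] If $a=0$, then $n!\neq 0$ in $k$, so $k\Sym_n$ is semisimple.
\item[(ii)] If $b\in\{0,a,\ldots,(n-1)a\}$, then $2\neq 0$ in $k$.
\end{itemize}
\end{rem}

\section{The cases (A) and (B) in Theorem~\ref{main}} \label{secAB}

Both cases reduce to type $A$. There, the simple modules $D^\nu$ are labelled
by $e$-regular partitions, and \cite[7.6]{DJ0} gives
\begin{equation} \label{typeA}
[S^\nu:D^\nu]=1,\qquad\quad [S^\rho:D^\nu]\neq 0\ \Rightarrow\ \rho\domi\nu.
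\end{equation}
The field $k$ is $L$-good throughout this section.

\begin{thm} \label{caseA} In case {\rm (A)}, the pairs of $e$-regular
partitions form a canonical basic set, with $M^\umu=D^\umu$.
\end{thm}

\begin{proof} By Dipper--James \cite[5.3, 5.8]{DJ2}, these pairs label the
simple modules, and
\[ [S^\ulambda:D^\umu]=[S^{\lambda^{(1)}}:D^{\mu^{(1)}}]\,
[S^{\lambda^{(2)}}:D^{\mu^{(2)}}],\]
where the right side is read as $0$ if $|\lambda^{(1)}|\neq|\mu^{(1)}|$. For
$a>0$, apply \eqref{typeA} and Corollary~\ref{dom}. For $a=0$, the
decomposition matrix is the identity, by Remark~\ref{good}(i).
\end{proof}

In case (B), the equation $b=ia$ with $i\in\N$ would give $-1=Q=q^i=1$. So
$b\notin\{0,a,\ldots,(n-1)a\}$, by Remark~\ref{good}(ii). If $a=0$, put
$J(\nu)=(\nu\,|\,\varnothing)$. If $a>0$, list the rows of the two components
in decreasing order of the corresponding entries $z_1\geq z_2\geq\cdots$ of
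$Z_\uvar$. The condition on $b$ ensures that $z_1>\cdots>z_{n+1}$. For a
partition $\nu$ of $n$, let $J(\nu)$ be the bipartition whose $i$-th row in
this list has length $\nu_i$.

\begin{thm} \label{caseB} In case {\rm (B)}, the $J(\nu)$ with $\nu$
$e$-regular form a canonical basic set, with
$M^{J(\nu)}=D^{(\nu|\varnothing)}$. The map $J$ is truncated induction from
$\Sym_n$.
\end{thm}

\begin{proof} By \cite[5.4]{DJ2}, the simple $H_n$-modules are the
$D^{(\nu|\varnothing)}$ with $\nu$ $e$-regular, and they restrict to the simple
$k\Sym_n$-modules $D^\nu$. The ordinary character labelled by $\ulambda$
restricts to $\Sym_n$ as the outer product of those labelled by $\lambda^{(1)}$
and $\lambda^{(2)}$. Therefore
\begin{equation} \label{LR}
[S^\ulambda:D^{(\nu|\varnothing)}]=\sum_\rho c_\ulambda^\rho\,[S^\rho:D^\nu],
\end{equation}
where $c_\ulambda^\rho$ is the Littlewood--Richardson coefficient of $\rho$ in
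this product. If $a=0$, all assertions now follow from Remark~\ref{good}.

Let $a>0$, and put $\ba_\rho=a\sum_i(i-1)\rho_i$ for a partition $\rho$. This
function is strictly decreasing for $\domi$. Let $\ell_1,\ell_2,\ldots$ be the
row lengths of $\ulambda$ in the order fixed above, and let $\pi$ be their
decreasing rearrangement. We have
\[ \min(z_i+\ell_i,z_j+\ell_j)\geq\min(z_i,z_j)+\min(\ell_i,\ell_j),\]
with equality if and only if $(z_i-z_j)(\ell_i-\ell_j)\geq 0$. Summing over
$i<j$ gives $\ba_\ulambda\geq\ba_\pi$. Since $z_1>\cdots>z_{n+1}$, equality
holds if and only if $\ell_1\geq\ell_2\geq\cdots$, that is, $\ulambda=J(\pi)$.

By the Littlewood--Richardson rule, $c_\ulambda^\pi=1$, and
$c_\ulambda^\rho=0$ unless $\pi\domi\rho$. So $c_\ulambda^\rho\neq 0$ implies
$\ba_\ulambda\geq\ba_\rho$, with equality exactly when $\ulambda=J(\rho)$, and
then $c_\ulambda^\rho=1$. By Frobenius reciprocity, this is the defining
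property of truncated induction. Together with \eqref{typeA} and \eqref{LR}, it
gives the conditions of Definition~\ref{defbs}.
\end{proof}

\section{The Fock space and its canonical basis} \label{sec:fock}

From now on we are in case (C). Then $a>0$, and $\xi^{b-ad}=-1$ shows that
$\xi$ is a root of unity. So $q$ has finite order $e\geq 2$. The elements of
$d+e\Z$ are called {\em walls}. The number $m=b/a$ is not a wall, since
otherwise $Q=q^m=q^d=-Q$.

Let $v$ be an indeterminate. ``Semilinear'' always refers to the automorphism
$v\mapsto v^{-1}$ of $\Q(v)$. Let $\cF^\circ$ be the $\Q(v)$-space with basis
the set of all partitions. For $j\in\Z$, the operator $F_j$ adds a node of
content $j$ to a partition and $E_j$ removes one; the result is $0$ when this
is impossible. Put $K_j\lambda=v^{h_j(\lambda)}\lambda$, where $h_j(\lambda)$
is $1$ if $\lambda$ has an addable node of content $j$, $-1$ if it has a
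removable one, and $0$ otherwise. If $n_j$ counts the nodes of content $j$,
then
\begin{equation} \label{hj}
h_j=\delta_{j0}+n_{j-1}-2n_j+n_{j+1}.
\end{equation}
The $E_j,F_j,K_j$ satisfy the defining relations of $U_v(\fsl_\infty)$; see
\cite[\S 2.1]{AJL}.

The Fock space $\cF=\cF^\circ\otimes\cF^\circ$ has the bipartitions as a basis,
and $\cF_n$ denotes the span of $\Pi_n^2$. A superscript $c\in\{1,2\}$ refers
to the $c$-th component, as in $F_j^c$ or $h_j^c$. We call $\alpha=(j,c)$ a
{\em diagonal}, and write $F_\alpha=F_j^c$ and $K_\alpha=K_j^c$. For a real
number $t$, define the {\em residue} and the {\em $t$-height} of a diagonal,
and of the nodes on it, by
\[\begin{array}{lll}
(j,1):&\quad\mbox{residue } j+d \bmod e,&\quad \mbox{$t$-height } j+t;\\
(j,2):&\quad\mbox{residue } j \bmod e,&\quad \mbox{$t$-height } j.
\end{array}\]
The height of Section~\ref{sec:afunc} is the $m$-height. If $t$ is not a wall,
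distinct diagonals of the same residue have distinct $t$-heights. For such $t$
and $i\in\Z/e\Z$, put
\[ f_i^t=\sum_\alpha F_\alpha\prod_\beta K_\beta,\]
where $\alpha$ runs over the diagonals of residue $i$, and $\beta$ over those
of residue $i$ with larger $t$-height than $\alpha$. These sums and products
are finite on each bipartition. The operator $f_i^t$ does not change as long as
$t$ crosses no wall. For $\bi=(i_1,\ldots,i_n)$, we define the {\em monomial}
\[ X^t(\bi)=f_{i_n}^t\cdots f_{i_1}^t\,\uvar\in\cF_n.\]

\begin{defn} \label{uglov} List the addable and removable nodes of residue $i$
of a bipartition by decreasing height. Repeatedly delete an addable node
together with a removable node which immediately follows it. The first
surviving addable node, if there is one, is called {\em good}. Let $\Phi$ be
the set of bipartitions obtained from $\uvar$ by adding $n$ good nodes in
succession.
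\end{defn}

Suppose that $(j,1)$ and $(j',2)$ have the same residue, so that $j'-j$ is a
wall. The first is higher than the second if and only if $j'-j<m$, that is,
$j+d+p_0e\geq j'$. This is the comparison of nodes used in \cite{GJ} for the
charge $(d+p_0e,0)$. Hence $\Phi=\Phi_{e,n}^{(d+p_0e,0)}$.

We can now state the four results that we quote. For the first, see Theorems
2.1, 2.4 and 2.5 in the expository section of \cite{Ug}, where the two
components are listed in the opposite order.

\begin{thm}[Jimbo et al.\ \cite{JMMO}, Foda et al.\ \cite{FLOTW}, Kashiwara
\cite{Ka}] \label{crystal} The $f_i^m$ are the lowering Chevalley generators
for an integrable action of $U_v(\widehat{\fsl}_e)$ on $\cF$. The submodule
$\cM$ generated by $\uvar$ is irreducible. The monomials $X^m(\bi)$ span
$\cM\cap\cF_n$, and the bar involution of this space is the semilinear map
which fixes them. The canonical basis of $\cM\cap\cF_n$ consists of
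bar-invariant vectors
\[ G(\umu)=\sum_{\ulambda\in\Pi_n^2}d_{\ulambda\umu}(v)\,\ulambda
\quad(\umu\in\Phi),\qquad\mbox{where}\quad
d_{\ulambda\umu}(v)\in\delta_{\ulambda\umu}+v\,\Q[v].\]
\end{thm}

\begin{thm}[Ariki \cite{Ar}, \cite{Ar3}] \label{ariki} There is a bijection
$\Phi\to\Irr(H_n)$, $\umu\mapsto M^\umu$, such that
$[S^\ulambda:M^\umu]=d_{\ulambda\umu}(1)$ for all $\ulambda\in\Pi_n^2$.
\end{thm}

Ariki's theorem is a statement at $v=1$. It identifies the columns of the
decomposition matrix with the canonical basis of the module generated by
$\uvar$, where $f_i$ acts by adding a node of residue $i$ in all possible ways.
Every $f_i^m$ specialises to this operator, so the form given above holds for
every $m$. (The cyclotomic generator is $-T_0$, with eigenvalues $q^d$ and $1$;
this accounts for our residues.)

The third result concerns partitions only. Put
$f_i^\circ=\sum_{j\equiv i}F_j\prod_{l>0}K_{j+le}$, and call the vectors
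$f_{i_p}^\circ\cdots f_{i_1}^\circ\varnothing$ the monomials of $\cF^\circ$.
They span the basic module of $U_v(\widehat{\fsl}_e)$, whose bar involution
fixes them.

\begin{thm}[Lascoux--Leclerc--Thibon \protect{\cite[\S 6]{LLT}}]
\label{ladder} The basic module has a basis of bar-invariant vectors $A(\mu)$,
indexed by the $e$-regular partitions, such that $A(\mu)-\mu$ is a combination
of partitions $\lambda\lhd\mu$.
\end{thm}

Put $A(\mu)=\mu$ when $\mu$ is not $e$-regular. Let $\psi^\circ$ be the
semilinear map of $\cF^\circ$ which fixes every $A(\mu)$. It is unitriangular
for the dominance order. It agrees with the bar involution on the basic module,
so it fixes all monomials of $\cF^\circ$.

For the last result, let $I$ be a finite interval of integers, and let $U$ be
the quantum group of finite type $A$ with generators $E_j,F_j,K_j^{\pm1}$
$(j\in I)$. For a finite multiset $\omega$ of elements of $I$, let $U_\omega^-$
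be the span of the products of the $F_j$ whose indices form $\omega$. Define
$U_\omega^+$ in the same way with the $E_j$.

\begin{thm}[Lusztig \protect{\cite[4.1.2]{LuQ}}] \label{theta} There is a
formal sum $\Theta=1\otimes 1+\sum_{\omega\neq\varnothing}\Theta_\omega$, with
$\Theta_\omega\in U_\omega^-\otimes U_\omega^+$, such that
\[ \Theta\,(F_j\otimes K_j+1\otimes F_j)=
(F_j\otimes K_j^{-1}+1\otimes F_j)\,\Theta\qquad(j\in I).\]
\end{thm}

Each $\Theta_\omega$ has total weight zero, so $\Theta$ commutes with every
$K_j\otimes K_j$.

\section{The case (C) in Theorem~\ref{main}} \label{secC}

In an expression for the image of $\umu\in\Pi_n^2$, the words {\em higher
terms} will mean a combination of bipartitions $\ulambda\in\Pi_n^2$ with
$\ba_\ulambda>\ba_\umu$. The function $\ba$ is always the one attached to the
fixed pair $(a,b)$; only the action on $\cF$ will vary.

\begin{lem} \label{diag} For each wall $s$, there is an operator $P_s$ on $\cF$
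which fixes $\uvar$, multiplies each bipartition by a power of $v$, and
satisfies
\[ P_sF_j^1=F_j^1K_{j+s}^2P_s,\qquad P_sF_{j+s}^2=K_j^1F_{j+s}^2P_s
\qquad(j\in\Z).\]
\end{lem}

\begin{proof} Take the exponent of $v$ to be $n_s^2+\sum_jn_j^1h_{j+s}^2$.
Adding a node on the diagonal $(j,1)$ increases it by $h_{j+s}^2$. By
\eqref{hj}, adding a node on $(j+s,2)$ increases it by
$\delta_{j0}+n_{j-1}^1-2n_j^1+n_{j+1}^1=h_j^1$.
\end{proof}

The next lemma crosses one wall, in the direction away from $m$. Since
$e\geq 2$, the numbers $s\pm1$ lie in the two open intervals between $s$ and
the neighbouring walls.

\begin{lem} \label{wall} Let $s$ be a wall, and let $\epsilon=\pm1$ be the sign
of $s-m$. There is a degree-preserving linear map $R_s$ of
$\cF_0\oplus\cdots\oplus\cF_n$ which fixes $\uvar$ and satisfies:
\begin{itemize}
\item[(a)] $R_sf_i^{s-\epsilon}=f_i^{s+\epsilon}R_s$ in degrees less than $n$,
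for all $i$;
\item[(b)] $R_s\umu=P_s\umu+\mbox{higher terms}$, for all $\umu\in\Pi_n^2$.
\end{itemize}
\end{lem}

\begin{proof} As $t$ passes $s$, the diagonals $(j,1)$ and $(j+s,2)$ change
places, and the order on diagonals of a given residue is otherwise unchanged.
Thus
\begin{align*}
f_i^{s-1}&=\sum_j\bigl(F_j^1K_{j+s}^2+F_{j+s}^2\bigr)Y_j,\\
f_i^{s+1}&=\sum_j\bigl(F_j^1+K_j^1F_{j+s}^2\bigr)Y_j,
\end{align*}
where $j\equiv i-d \bmod e$ and $Y_j=\prod_{l>0}K_{j+le}^1K_{j+s+le}^2$.

Choose $I$ to contain all $j$ with $|j|\leq n$ or $|j+s|\leq n$. For
$j\notin I$, we then have $F_j^1=F_{j+s}^2=0$ and $K_j^1=K_{j+s}^2=1$ in
degrees at most $n$. Let $U$ act on the first component by
$E_j^1,F_j^1,K_j^1$, and on the second by $E_{j+s}^2,F_{j+s}^2,K_{j+s}^2$.

Suppose that $s>m$. Then $\Theta$ acts on $\cF$, only finitely many
$\Theta_\omega$ being non-zero on each bipartition. It preserves degrees and
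fixes $\uvar$. Put $R_s=P_s\Theta$. By Theorem~\ref{theta} and
Lemma~\ref{diag},
\begin{align*}
R_s\bigl(F_j^1K_{j+s}^2+F_{j+s}^2\bigr)
&=P_s\bigl(F_j^1(K_{j+s}^2)^{-1}+F_{j+s}^2\bigr)\Theta\\
&=\bigl(F_j^1+K_j^1F_{j+s}^2\bigr)R_s.
\end{align*}
Both $P_s$ and $\Theta$ commute with the $Y_j$, so (a) follows. For each
$j\in\omega$, the term $\Theta_\omega$ removes a node of height $j+s$ from the
second component and adds a node of height $j+m$ to the first. Since $s>m$,
Lemma~\ref{lower} gives (b).

If $s<m$, let the first tensor factor of $\Theta$ act on the second component
and the second factor on the first. Again put $R_s=P_s\Theta$. In the same way,
\begin{align*}
R_s\bigl(F_j^1+K_j^1F_{j+s}^2\bigr)
&=P_s\bigl(F_j^1+(K_j^1)^{-1}F_{j+s}^2\bigr)\Theta\\
&=\bigl(F_j^1K_{j+s}^2+F_{j+s}^2\bigr)R_s,
\end{align*}
which gives (a). This time $\Theta_\omega$ replaces nodes of height $j+m$ by
nodes of height $j+s$. Since $s<m$, Lemma~\ref{lower} again gives (b).
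\end{proof}

\begin{prop} \label{triang} There is a semilinear map
$\Psi\colon\cF_n\to\cF_n$ which fixes every monomial $X^m(\bi)$ and satisfies
\[ \Psi\umu=\umu+\mbox{higher terms}\qquad(\umu\in\Pi_n^2).\]
\end{prop}

\begin{proof} Choose a non-integer $N>\max(n,m)$. Let $R_+$ be the product of
the $R_s$ over the walls in $(m,N)$, and $R_-$ the product over the walls in
$(-N,m)$. In both, the walls nearest to $m$ are crossed first. Let $P_+$ and
$P_-$ be the corresponding products of the $P_s$. By Lemma~\ref{wall},
\begin{equation} \label{out}
R_\pm X^m(\bi)=X^{\pm N}(\bi),\qquad
R_\pm\umu=P_\pm\umu+\mbox{higher terms}.
\end{equation}
In particular, $R_\pm$ is invertible on $\cF_n$.

It remains to pass from $N$ to $-N$. Put $g_i^1=f_{i-d}^\circ\otimes 1$ and
$g_i^2=1\otimes f_i^\circ$. Let $\cK_i^c$ be the product of the $K_\alpha$ over
all diagonals of residue $i$ in component $c$. In a bipartition of size less
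than $n$, an addable or removable node of the first component and one of the
second differ in content by less than $n$. So, in degrees less than $n$,
\[ f_i^N=g_i^1+\cK_i^1g_i^2,\qquad f_i^{-N}=g_i^1\cK_i^2+g_i^2.\]
For the same reason, Lemma~\ref{diag} shows that $P=P_+P_-$ satisfies
$Pg_i^1=g_i^1\cK_i^2P$ and $Pg_i^2=\cK_i^1g_i^2P$ in these degrees. Hence
\begin{equation} \label{gauge}
P\,\bar f_i=f_i^{-N}P,\qquad\mbox{where}\quad
\bar f_i=g_i^1+(\cK_i^1)^{-1}g_i^2.
\end{equation}

Let $\psi$ be the semilinear map $\psi^\circ\otimes\psi^\circ$ of $\cF$. By
Corollary~\ref{dom}, we have $\psi\umu=\umu+\mbox{higher terms}$. Expand
$X^N(\bi)$ by choosing one of the two summands of each $f_i^N$. By \eqref{hj},
the operators $\cK_i^1$ act by powers of $v$ on tensor products of monomials of
$\cF^\circ$. So each term of the expansion is a tensor product of two such
monomials, multiplied by a power of $v$ which comes from the $\cK_i^1$. The map
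$\psi$ fixes the tensor product and inverts the power of $v$. Thus
$\psi X^N(\bi)=\bar f_{i_n}\cdots\bar f_{i_1}\uvar$, and \eqref{gauge} gives
\begin{equation} \label{across}
P\psi\,X^N(\bi)=X^{-N}(\bi).
\end{equation}

Now define
\[ \Psi=R_-^{-1}\,P\,\psi\,R_+.\]
By \eqref{out} and \eqref{across}, it fixes every $X^m(\bi)$. Each of its four
factors is triangular for $\ba$. As $\psi$ inverts the diagonal entries of
$R_+$, the diagonal of $\Psi$ is $P_-^{-1}PP_+^{-1}=1$.
\end{proof}

\begin{thm} \label{caseC} In case {\rm (C)}, every
$\umu\in\Phi=\Phi_{e,n}^{(d+p_0e,0)}$ satisfies
\[ G(\umu)=\umu+\mbox{higher terms}.\]
Hence $\Phi$ is a canonical basic set, with respect to the bijection
$\umu\mapsto M^\umu$ of Theorem~\ref{ariki}.
\end{thm}

\begin{proof} The map $\Psi$ is semilinear and fixes the monomials, so it
restricts to the bar involution of $\cM\cap\cF_n$. Thus
$\Psi G(\umu)=G(\umu)$. Among the $\ulambda$ with $d_{\ulambda\umu}(v)\neq 0$,
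take any one for which $\ba_\ulambda$ is minimal. By Proposition~\ref{triang},
its coefficient in $\Psi G(\umu)$ is $d_{\ulambda\umu}(v^{-1})$. So the
non-zero polynomial $d_{\ulambda\umu}(v)$ is invariant under $v\mapsto v^{-1}$,
and is therefore constant. Since it lies in
$\delta_{\ulambda\umu}+v\,\Q[v]$, we must have $\ulambda=\umu$ and
$d_{\umu\umu}(v)=1$. This proves the first assertion. Setting $v=1$ and
applying Theorem~\ref{ariki} gives the second.
\end{proof}

The bijection $\kappa$ of \cite{GJ} is defined by
$[S^\ulambda:D^\unu]=d_{\ulambda,\kappa(\unu)}(1)$. So
$D^\unu=M^{\kappa(\unu)}$, and we have also recovered the labelling of the
simple modules asserted in \cite[Theorem~5.4]{GJ}.

\begin{exmp} Take $n=2$, $\xi=-1$, $a=1$ and $b=0$. Then $e=2$, $d=1$ and
$m=0$. For $N=5/2$, the walls to be crossed are $1$ and $-1$. The bipartitions
$(2\,|\,\varnothing)$, $(1\,|\,1)$, $(11\,|\,\varnothing)$ have $\ba$-values
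$0,1,2$. In coordinates with respect to these three, the monomial
$f_0^mf_1^m\uvar$ makes the following round trip:
\[ (1,v,v^2)\xrightarrow{\ R_1\ }(1,v^2,v)\xrightarrow{\ \psi\ }(1,v^{-2},v)
\xrightarrow{\ P\ }(v,1,v^2)\xrightarrow{\ R_{-1}^{-1}\ }(1,v,v^2).\]
This monomial is $G((2\,|\,\varnothing))$.
\end{exmp}

\begin{rem} The characteristic of $k$ matters in Theorem~\ref{caseC} through
Ariki's theorem, exactly as in \cite{GJ}. Our argument does not give the
extension of (C) to positive characteristic, for which we refer to Bowman
\cite{Bo}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} S.~Ariki, On the decomposition numbers of the Hecke algebra of
$G(m,1,n)$, J. Math. Kyoto Univ. {\bf 36} (1996), 789--808.

\bibitem{Ar3} S.~Ariki, {\em Representations of quantum algebras and
combinatorics of Young tableaux}, Univ. Lecture Series 26, Amer. Math. Soc.,
2002.

\bibitem{AJL} S.~Ariki, N.~Jacon and C.~Lecouvey, Factorization of the
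canonical bases for higher level Fock spaces, arXiv:0909.2954.

\bibitem{Bo} C.~Bowman, The many integral graded cellular bases of Hecke
algebras of complex reflection groups, arXiv:1702.06579.

\bibitem{CGG} M.~Chlouveraki, I.~Gordon and S.~Griffeth, Cell modules and
canonical basic sets for Hecke algebras from Cherednik algebras,
arXiv:1104.4070.

\bibitem{DJ0} R.~Dipper and G.~D.~James, Representations of Hecke algebras of
general linear groups, Proc. London Math. Soc. {\bf 52} (1986), 20--52.

\bibitem{DJ2} R.~Dipper and G.~D.~James, Representations of Hecke algebras of
type $B_n$, J. Algebra {\bf 146} (1992), 454--481.

\bibitem{DJM} R.~Dipper, G.~D.~James and G.~E.~Murphy, Hecke algebras of type
$B_n$ at roots of unity, Proc. London Math. Soc. {\bf 70} (1995), 505--528.

\bibitem{FLOTW} O.~Foda, B.~Leclerc, M.~Okado, J.-Y.~Thibon and T.~Welsh,
Branching functions of $A_{n-1}^{(1)}$ and Jantzen--Seitz problem for
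Ariki--Koike algebras, Adv. Math. {\bf 141} (1999), 322--365.

\bibitem{GJ} M.~Geck and N.~Jacon, Canonical basic sets in type $B_n$,
J. Algebra {\bf 306} (2006), 104--127; arXiv:math/0601104.

\bibitem{GJbook} M.~Geck and N.~Jacon, {\em Representations of Hecke algebras
at roots of unity}, Algebra and Applications 15, Springer, 2011.

\bibitem{GeRo} M.~Geck and R.~Rouquier, Filtrations on projective modules for
Iwahori--Hecke algebras, in: {\em Modular representation theory of finite
groups}, de Gruyter, 2001, 211--221.

\bibitem{Jac4} N.~Jacon, Crystal graphs of higher level $q$-deformed Fock
spaces, Lusztig $a$-values and Ariki--Koike algebras, Algebr. Represent. Theory
{\bf 10} (2007), 565--591.

\bibitem{Jac19} N.~Jacon, Uglov bipartitions and extended Young diagrams,
arXiv:1903.01109.

\bibitem{JL} N.~Jacon and C.~Lecouvey, Crystal isomorphisms and wall-crossing
maps for rational Cherednik algebras, arXiv:1603.02220.

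\bibitem{JMMO} M.~Jimbo, K.~C.~Misra, T.~Miwa and M.~Okado, Combinatorics of
representations of $U_q(\widehat{\fsl}(n))$ at $q=0$, Comm. Math. Phys.
{\bf 136} (1991), 543--566.

\bibitem{Ka} M.~Kashiwara, On crystal bases of the $q$-analogue of universal
enveloping algebras, Duke Math. J. {\bf 63} (1991), 465--516.

\bibitem{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, Hecke algebras at roots
of unity and crystal bases of quantum affine algebras, Comm. Math. Phys.
{\bf 181} (1996), 205--263.

\bibitem{Lo} I.~Losev, Supports of simple modules in cyclotomic Cherednik
categories $\mathcal{O}$, arXiv:1509.00526.

\bibitem{LuQ} G.~Lusztig, {\em Introduction to quantum groups}, Progress in
Math. 110, Birkh\"auser, 1993.

\bibitem{Lu03} G.~Lusztig, {\em Hecke algebras with unequal parameters}, CRM
Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem{Mac} I.~G.~Macdonald, {\em Symmetric functions and Hall polynomials},
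2nd ed., Oxford Univ. Press, 1995.

\bibitem{OS} A.~Okounkov and A.~Smirnov, Quantum difference equation for
Nakajima varieties, arXiv:1602.09007.

\bibitem{Sm} A.~Smirnov, On the instanton $R$-matrix, arXiv:1302.0799.

\bibitem{Ug} D.~Uglov, Canonical bases of higher-level $q$-deformed Fock spaces
and Kazhdan--Lusztig polynomials, arXiv:math/9905196.

\end{thebibliography}

\end{document}
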